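\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Propn}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\def\FH{\mathfrak H}
\def\Fh{\mathfrak h}
\def\FK{\mathfrak K}
\def\CB{\mathcal B}
\def\CC{\mathcal C}
\def\CD{\mathcal D}
\def\CE{\mathcal E}
\def\CK{\mathcal K}
\def\CM{\mathcal M}
\def\CO{\mathcal O}
\def\CW{\mathcal W}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ol{\overline}
\def\dom{\operatorname{dom}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\nm#1{\|#1\|}
\def\pf{{\it Proof. }}
\def\epf{\ \rule{1.5mm}{2mm}}

\begin{document}
\title{The Exact Range of the Quantum Ito Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $\FH$ be Bose--Fock space over $L^2[0,1]$ and let
\begin{equation}\label{M}
M_t=\int_0^t(E\,d\Lambda+F\,dA+F^*\,dA^\dagger+H\,ds)
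\end{equation}
be a symmetric quantum semimartingale \cite{Att}, defined on the span $\CE$ of the exponential vectors. The integrands are adapted processes of bounded operators, $E$ and $H$ are self-adjoint, and $\nm{E_s}$, $\nm{F_s}$, $\nm{H_s}$ lie in $L^\infty$, $L^2$, $L^1$ respectively. The process is {\it regular} if the $M_t$ are uniformly bounded, and {\it essentially self-adjoint} if the closure $\ol M_t$ is self-adjoint for almost all $t$. A functional quantum Ito formula is a representation
\begin{equation}\label{Ito}
f(\ol M_t)=f(0)+\int_0^t(E_f\,d\Lambda+F_f\,dA+G_f\,dA^\dagger+H_f\,ds).
\end{equation}
The case $f(x)=e^{ipx}$ is called the quantum Duhamel formula.

Vincent-Smith proved (\ref{Ito}) for regular $M$ in \cite{Vin1}, and for regular perturbations of Brownian motion in \cite{Vin2}. The main theorem of \cite{Vin3} assumes that the finitely supported sequences are analytic vectors, with a common radius, for a scalar ``control matrix'' built from the integrands. It concludes that $M$ is essentially self-adjoint, that the Duhamel formula holds, and that (\ref{Ito}) holds for $f$ in
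\[
C^{2+}(\R)=\{f\in L^1(\R):p^2\hat f(p)\in L^1(\R)\}.
\]
Problem 1 of \cite[\S16]{Vin3} asks whether essential self-adjointness alone is enough.

This article has three aims:

(a) to prove (\ref{Ito}) for every essentially self-adjoint $M$;

(b) to find all the functions $f$ for which this can be done;

(c) to decide whether essential self-adjointness is automatic, and to find exactly how far the integrands may change the number of particles before it can fail.

Let $\CO$ be the class of functions $f:\R\to\C$ for which there is a constant $c$ with
\begin{align}
\nm{f(X+Y)-f(X)}&\le c\nm Y,\label{O1}\\
\nm{f(X+Y)-2f(X)+f(X-Y)}&\le c\nm Y^2\label{O2}
\end{align}
for all Hermitian matrices $X,Y$ of all sizes. The function $e^{ipx}$ satisfies these with constants $|p|$ and $p^2$, so $C^{2+}(\R)\subset\CO$. By Peller's Besov space estimates \cite{Pel}, $\CO$ also contains every bounded function with a bounded, H\"older continuous second derivative.

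For $f\in\CO$ the divided differences $f^{[1]}$ and $f^{[2]}$ can be evaluated at self-adjoint operators (Section \ref{DD}). We put
\begin{equation}\label{coef}
\begin{aligned}
E_f&=f(\ol M+E)-f(\ol M),\\
F_f&=f^{[1]}(\ol M,\ol M+E)[F],\qquad G_f=f^{[1]}(\ol M+E,\ol M)[F^*],\\
H_f&=f^{[1]}(\ol M,\ol M)[H]+f^{[2]}(\ol M,\ol M+E,\ol M)[F,F^*].
\end{aligned}
\end{equation}
For exponentials and for $f\in C^{2+}(\R)$ these are the integrands of \cite{Vin3}.

\begin{Thm}\label{A}
Let $M$ be an essentially self-adjoint quantum semimartingale. Then $\ol M_t$ is self-adjoint for every $t$. For each $f\in\CO$ the process $f(\ol M)$ is a quantum semimartingale and satisfies {\rm(\ref{Ito})} with integrands {\rm(\ref{coef})}. In particular $pM$ satisfies the quantum Duhamel formula for all real $p$.
\end{Thm}

The class $\CO$ cannot be enlarged, whatever integrands are allowed in (\ref{Ito}). Write $W=A+A^\dagger$ for Brownian motion.

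\begin{Thm}\label{B}
Let $f$ be a Borel function. Suppose that $f(\ol M)$ is a quantum semimartingale for every essentially self-adjoint $M$ of the form $\int(F\,dW+H\,ds)$ with $F=F^*$. Then $f\in\CO$.
\end{Thm}

The proof also shows that the formula fails for some compactly supported $C^2$ function and some regular $M$ (Corollary \ref{C2}). The remaining hypothesis of Theorem \ref{A} cannot be dropped either.

\begin{Thm}\label{C}
There is an adapted process $F$ of self-adjoint contractions such that, for every $t>0$, the operator $\int_0^tF\,dW$ has no self-adjoint extension in $\FH$.
\end{Thm}

Let $\pi_n$ be the projection onto the $n$th chaos and let $w:\{0,1,\ldots\}\to\{1,2,\ldots\}$ be non-decreasing. A process $X$ has {\it width} $w$ if $\pi_mX_t\pi_n=0$ whenever $|m-n|>w(\min(m,n))$.

\begin{Thm}\label{D}
{\rm(i)} All symmetric quantum semimartingales in which $E$ and $F$ have width $w$ are essentially self-adjoint if and only if
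\[
\sum_{n\ge1}\frac1{n\,w(n)}=\infty.
\]
{\rm(ii)} All those in which $E=0$ and $F$ has width $w$ are essentially self-adjoint if and only if
\[
\sum_{n\ge1}\frac1{\sqrt n\,w(n)}=\infty.
\]
\end{Thm}

The $(2k+1)$-diagonal processes of \cite{Vin3} have constant width. Theorem \ref{D} allows widths of order $\log n$, and of order $\sqrt n\log n$ when $E=0$. The analytic vector condition of \cite{Vin3} remains a separate sufficient condition for essential self-adjointness.

Our starting point is the implicit description of quantum stochastic integrals due to Attal and Meyer \cite{AM}, developed in \cite{AL}, in the vacuum-adapted form introduced by Belton \cite{Bel1,Bel2}. The closest work after \cite{Vin3} is Belton's paper \cite{Bel3}. He proves that the vacuum-adapted gauge integral preserves self-adjointness, and combines this with bounded perturbations to produce many self-adjoint quantum semimartingales. That idea underlies Sections \ref{QSI} and \ref{SR}. We have had access only to the summary of \cite{Bel3}, and we claim no priority for those sections, or for the Duhamel and $C^{2+}$ cases of Theorem \ref{A}, where they may overlap with it. We know of no earlier version of Theorem \ref{A} for the class $\CO$, or of Theorems \ref{B}--\ref{D}.

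Section \ref{DD} uses the methods of multiple operator integration \cite{Pel}. Factorisations of the kind found there characterise multilinear Schur multipliers \cite{JTT,Coi}, and the first order theory is that of operator Lipschitz functions \cite{AP}. Nikitopoulos \cite{Nik} has used multiple operator integrals for the Ito formula of free probability. Section \ref{BW} adapts Carleman's test and the standard limit circle examples for Jacobi matrices \cite[Chapter VII]{Ber}.

The method for Theorem \ref{A} is to exhibit $\ol M_t$ as a direct summand of a self-adjoint operator $Z_t$ whose increments $Z_u-Z_t$ are bounded. Taylor's formula then lets us differentiate $f(Z_t)$ directly. Neither power series nor the regular case are needed.

Sections \ref{QSI} and \ref{SR} describe $M_t$ and its adjoint, and Section \ref{DD} treats the class $\CO$. The four theorems are proved, in order, in Sections \ref{QIF}--\ref{BW}. Section \ref{FP} lists some questions left open.

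\section{Quantum Stochastic Integrals}\label{QSI}

Inner products are linear in the second variable. For an interval $J$ let $\FH(J)$ be Fock space over $L^2(J)$, with vacuum $\Omega$. The space $\FH_t=\FH([0,t])$ is both a tensor factor of $\FH$ and a subspace of $\FH$, with projection $P_t$. Put $g_t=g1_{[0,t]}$ and $\CE_t=P_t\CE$, and let $\FH_{00}$ be the algebraic sum of the chaoses.

An adapted process is regarded as a family of operators $X_t$ in $\FH_t$. The same symbol denotes the ampliation $X_t\otimes I$. Ampliation does not affect essential self-adjointness and commutes with the functional calculus. Measurability of bounded processes means strong measurability. A family of self-adjoint operators is {\it measurable} if its resolvents are.

A quadruple $(E,F,G,H)$ of measurable adapted processes of bounded operators is {\it integrable} if the four norms lie in $L^\infty,L^2,L^2,L^1$. An adapted process $Y$, with domains containing $\CE$, is the {\it quantum semimartingale} with this quadruple and initial value $c\in\C$ if
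\begin{equation}\label{HP}
\ip{e(h)}{(Y_t-c)e(g)}=\int_0^t\ip{e(h)}{(\bar hgE+gF+\bar hG+H)(s)e(g)}\,ds
\end{equation}
for all $t$ and all $g,h\in L^2[0,1]$. See \cite{HP,Mey}.

Regard $\psi\in\FH$ as a function of a finite subset $\omega$ of $[0,1]$. The {\it adapted gradient} is defined by $(D_s\psi)(\omega)=\psi(\omega\cup\{s\})$ if $\omega\subset[0,s)$, and $0$ otherwise. Separating the last point of a finite set shows that $\psi\mapsto(\pi_0\psi,D\psi)$ is a unitary identification
\begin{equation}\label{dec}
\FH_t=\C\oplus\int_{[0,t]}^\oplus\FH_s\,ds
\end{equation}
for each $t$ \cite{AL}. Moreover $D_se(g)=g(s)e(g_s)$ and $D_s\pi_{n+1}=\pi_nD_s$.

For any family of operators $X_s$ in $\FH_s$, let $\Gamma_t(X)$ be the operator $0\oplus\int^\oplus_{[0,t]}X_s\,ds$ on its maximal domain in $\FH_t$. Thus $\Gamma_t(X)\psi=\chi$ means that $\pi_0\chi=0$ and that $D_s\psi\in\dom X_s$ and $X_sD_s\psi=D_s\chi$ for almost all $s\le t$. If $X$ is a measurable self-adjoint family then $\Gamma_t(X)$ is self-adjoint, and its functional calculus acts fibrewise \cite[Theorem XIII.85]{RS}.

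An integrable quadruple defines bounded operators $L_t=P_tL_tP_t$ by
\begin{equation}\label{L}
\ip\phi{L_t\psi}=\int_0^t\big(\ip{P_s\phi}{F_sD_s\psi}+\ip{D_s\phi}{G_sP_s\psi}+\ip{P_s\phi}{H_sP_s\psi}\big)\,ds,
\end{equation}
and $\nm{L_t}\le\nm F_2+\nm G_2+\nm H_1$. When $L_t$ acts on $\FH$ it is never ampliated: it is zero on $\FH_t^\perp$.

\begin{Lemma}\label{vac}
Suppose that $\CE_t\subset\dom Y_t\cap\dom\Gamma_t(Y)$ for all $t$. Then {\rm(\ref{HP})} holds if and only if
\begin{equation}\label{vaceq}
Y_t=c\pi_0+\Gamma_t(Y+E)+L_t\quad\mbox{on }\CE_t,\qquad 0\le t\le1.
\end{equation}
\end{Lemma}
\pf Put $y(t)=\ip{e(h_t)}{Y_te(g_t)}$ and
\[
k(s)=\ip{e(h_s)}{(\bar hgE+gF+\bar hG+H)(s)e(g_s)}.
\]
The matrix elements of (\ref{vaceq}) read $y(t)=c+\int_0^t(\bar hgy+k)\,ds$. With $m(t)=\exp\int_t^1\bar hg$, equation (\ref{HP}) reads $m(t)y(t)=cm(0)+\int_0^tmk\,ds$. These are equivalent, since $m$ is an integrating factor for the first.\epf

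Our examples use stopped Brownian motion. Let $J=(a,b]$ and $\lambda>0$, and identify $\FH(J)$ with Wiener space. Let $\tau$ be the first time after $a$ at which $|W_s-W_a|=\lambda$. Consider the multiplication operators
\[
R_s(J,\lambda)=1_{\{s<\tau\}}\quad(s\in J),\qquad \Phi(J,\lambda)=W_{b\wedge\tau}-W_a.
\]
The $R_s$ are adapted projections. The operator $\Phi$ has norm $\lambda$, and $\lambda$ is an eigenvalue because $\{\Phi=\lambda\}$ has positive probability. Quantum and classical integrals against $W$ agree \cite{Mey}, so for $C\in\CB(\FH_a)$
\begin{equation}\label{stop}
\int_JC\otimes R_s(J,\lambda)\,dW_s=C\otimes\Phi(J,\lambda)\quad\mbox{on }\CE.
\end{equation}

\section{Self-adjoint Realisations}\label{SR}

Let $M$ be given by (\ref{M}). Define self-adjoint operators
\[
K_t=K^{(0)}_t=\Gamma_t(E)+L_t,\qquad K^{(j+1)}_t=\Gamma_t(K^{(j)}).
\]
They are all bounded by $\kappa=\nm E_\infty+2\nm F_2+\nm H_1$. By induction $K^{(j)}_t\pi_n=0$ for $n<j$.

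Let $\CD$ be the Banach space of vectors with $|\psi|=\sum_n(n+1)\nm{\pi_n\psi}<\infty$. It contains $\FH_{00}$ as a dense subspace, and $g\mapsto e(g)$ is continuous into $\CD$. The function $z\mapsto e(zg)$ is entire in $\CD$, and its Taylor coefficients are multiples of the $g^{\otimes n}$. Hence $\CE$ is also dense in $\CD$. The same holds within each $\FH_t$.

\begin{Propn}\label{adj}
{\rm(i)} $\ol M_t\psi=\sum_jK^{(j)}_t\psi$ and $\nm{\ol M_t\psi}\le\kappa|\psi|$ for $\psi\in\CD\cap\FH_t$. Every $|\cdot|$-dense subspace of $\CD\cap\FH_t$ is a core for $\ol M_t$.

{\rm(ii)} $M_t^*=K_t+\Gamma_t(M^*)$, with equality of domains.

{\rm(iii)} If a family $T$ satisfies $T_t=K_t+\Gamma_t(T)$ for all $t$, then $T_t\subset M_t^*$.
\end{Propn}
\pf (i) We have $\sum_j\nm{K_t^{(j)}\psi}\le\kappa|\psi|$. So $Y_t=\sum_jK_t^{(j)}$ is defined on $\CD\cap\FH_t$, and termwise summation gives $Y_t=K_t+\Gamma_t(Y)$ on $\CE_t$. By Lemma \ref{vac}, $Y_t=M_t$ on $\CE_t$. The rest follows by density, since $|\cdot|$ dominates the graph norm up to a constant.

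(ii) Testing against the core $\FH_{00}\cap\FH_t$ shows that $M_t^*\psi=\chi$ if and only if
\begin{equation}\label{comp}
\pi_n\chi=\sum_{j\le n}\pi_nK_t^{(j)}\psi,\qquad n=0,1,\ldots.
\end{equation}
Put $\chi'=\chi-K_t\psi$. Equation $0$ of this system says that $\pi_0\chi'=0$. On applying $D_s$, equation $n+1$ becomes
\begin{equation}\label{comp2}
\pi_nD_s\chi'=\sum_{j\le n}\pi_nK^{(j)}_sD_s\psi\quad\mbox{for almost all }s\le t.
\end{equation}
By (\ref{comp}) at time $s$, these conditions together say that $\Gamma_t(M^*)\psi=\chi'$.

(iii) We prove (\ref{comp}) for $\chi=T_t\psi$ by induction on $n$, simultaneously for all $t$ and $\psi\in\dom T_t$. Here $\chi'=\Gamma_t(T)\psi$, so equation $0$ holds. Since $D_s\chi'=T_sD_s\psi$, equation $n$ at time $s$ gives (\ref{comp2}), which is equation $n+1$ at time $t$.\epf

A {\it self-adjoint realisation} of $M$ is a measurable family of self-adjoint operators $T_t$ in $\FH_t$ such that
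\begin{equation}\label{real}
T_t=\Gamma_t(T+E)+L_t,\qquad0\le t\le1.
\end{equation}
Taking adjoints in (iii) shows that $T_t$ extends $M_t$.

\begin{Cor}\label{esa}
{\rm(i)} The deficiency indices of $M_t$ in $\FH_t$ are non-decreasing in $t$.

{\rm(ii)} $M$ is essentially self-adjoint if and only if $M_1$ is. In that case every $\ol M_t$ is self-adjoint, and $\ol M$ is the only self-adjoint realisation of $M$.
\end{Cor}
\pf (i) For $t<u$ the operator $\Gamma_t(M^*)$ is a direct summand of $\Gamma_u(M^*)$. Taking adjoints, $\ol M_t-K_t$ is a direct summand of $\ol M_u-K_u$. Bounded self-adjoint perturbations do not change deficiency indices.

(ii) If $M_s^*$ is symmetric for almost all $s$ then $\Gamma_t(M^*)$ is symmetric for every $t$. Hence so is $M_t^*$, and $\ol M_t=M_t^*$. The converse follows from (i). The resolvents of $\ol M_t$ are strong limits of those of $\sum_{j\le n}K^{(j)}_t$ \cite[Theorem VIII.25]{RS}, so they are measurable. Now apply Proposition \ref{adj} (ii) and (iii).\epf

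\section{Divided Differences}\label{DD}

By a {\it symbol} we mean a function of one of the forms
\[
\varphi(x,y)=\ip{a(x)}{b(y)},\qquad\varphi(x,y,z)=\ip{\alpha(x)}{\beta(y)\gamma(z)},
\]
where $a,b,\alpha,\gamma:\R\to\ell^2$ and $\beta:\R\to\CB(\ell^2)$ are bounded and have Borel entries.

Let $S$ be self-adjoint in a separable Hilbert space $\CK$. Applying the functional calculus to each entry gives a column $\alpha(S):\CK\to\CK\otimes\ell^2$ and a matrix $\beta(S)\in\CB(\CK\otimes\ell^2)$. Their norms are at most $\sup\nm\alpha$ and $\sup\nm\beta$. We write $U$ for $U\otimes I$. For self-adjoint $S_1,S_2,S_3$ and bounded $U,V$ define
\begin{align*}
\varphi(S_1,S_2)[U]&=a(S_1)^*\,U\,b(S_2),\\
\varphi(S_1,S_2,S_3)[U,V]&=\alpha(S_1)^*\,U\,\beta(S_2)\,V\,\gamma(S_3).
\end{align*}

These operators depend only on the function $\varphi$, and do so linearly. By taking direct sums of factorisations, it is enough to check that they vanish when $\varphi=0$. Let $Q$ and $Q'$ project onto the closed spans of the values of $\alpha$ and $\gamma$. Then $Q\beta(y)Q'=0$ for all $y$. The projections $I\otimes Q$ and $I\otimes Q'$ fix the ranges of $\alpha(S_1)$ and $\gamma(S_3)$ respectively, and commute with $U$ and $V$. So the operator is zero. The case of two variables is the same.

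\begin{Propn}\label{fact}
Let $f\in\CO$. Then $f\in C^1(\R)$, and the continuous extension of $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$ is a symbol. There is a unique separately continuous function $f^{[2]}$ with
\begin{equation}\label{dd}
(y-z)f^{[2]}(x,y,z)=f^{[1]}(x,y)-f^{[1]}(x,z)\quad\mbox{on }\R^3.
\end{equation}
It is a symbol, and has a factorisation in which every entry of $\beta$ lies in $C_0(\R)$.
\end{Propn}
\pf {\it Step 1: matrix estimates.} Let $f_\epsilon$ be the convolution of $f$ with a smooth probability density supported in $[-\epsilon,\epsilon]$. It satisfies (\ref{O1}) and (\ref{O2}) with the same $c$. The scalar case gives $|f_\epsilon'|,|f_\epsilon''|\le c$, so $f$ is $C^1$ with bounded derivative. Consequently, when two of its variables are fixed at distinct values, the second divided difference of $f$ extends to a $C_0$ function of the third.

If $X$ has spectral projections $e_x$, the Daletskii--Krein formulae (see \cite{Pel}) give the first two derivatives of $\lambda\mapsto f_\epsilon(X+\lambda Y)$ at $0$ as
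\[
\sum f_\epsilon^{[1]}(x,y)\,e_xYe_y,\qquad 2\sum f_\epsilon^{[2]}(x,y,z)\,e_xYe_yYe_z.
\]
Their norms are at most $c\nm Y$ and $c\nm Y^2$. Take $X=X_1\oplus X_2\oplus X_3$, where the summands have disjoint spectra and spectral projections $e^1_x,e^2_y,e^3_z$. For contractions $U,V$ take
\[
Y=\begin{pmatrix}0&U&0\\U^*&0&V\\0&V^*&0\end{pmatrix},\qquad\nm Y\le\sqrt2.
\]
Read off the $(1,2)$ block of the first derivative, with $V=0$, and the $(1,3)$ block of the second. Letting $\epsilon\to0$ gives
\begin{equation}\label{blocks}
\Big\|\sum f^{[1]}(x,y)\,e^1_xUe^2_y\Big\|\le c,\qquad
\Big\|\sum f^{[2]}(x,y,z)\,e^1_xUe^2_yVe^3_z\Big\|\le c.
\end{equation}

{\it Step 2: finite sets.} Let $\Sigma_1,\Sigma_2,\Sigma_3\subset\R$ be finite and disjoint. For a function $\varphi$ on their product, the infimum of $\sup\nm\alpha\,\sup\nm\beta\,\sup\nm\gamma$ over finite dimensional factorisations is the Haagerup norm on $\bigotimes_i\ell^\infty(\Sigma_i)$. By the representation theorem of \cite{CS,PS}, every functional of norm at most one on this space has the form
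\[
\varphi\mapsto\sum\varphi(x,y,z)\ip\xi{e^1_xUe^2_yVe^3_z\eta}.
\]
Here $\xi,\eta,U,V$ have norm at most one, and $e^1,e^2,e^3$ are resolutions of the identity in three Hilbert spaces. We may compress to the spans of the vectors $e^1_x\xi$, of the $e^2_yVe^3_z\eta$, and of the $e^3_z\eta$, and so take these spaces finite dimensional. By (\ref{blocks}) and the Hahn--Banach theorem, $f^{[2]}$ has Haagerup norm at most $c$.

{\it Step 3: extension.} Now let the $\Sigma_i$ be countable, dense and disjoint. Exhaust them by finite sets and take an ultraproduct of the factorisations from Step 2. This gives Hilbert spaces $\CK_1,\CK_2$ and bounded families $\alpha(x)\in\CK_1$, $\beta(y)\in\CB(\CK_2,\CK_1)$, $\gamma(z)\in\CK_2$ which factorise $f^{[2]}$ on $\Sigma_1\times\Sigma_2\times\Sigma_3$.

Compress first to the closed spans of the $\alpha(x)$ and of the $\gamma(z)$. Then compress to the closed spans of the ranges of the $\beta(y)$ and of the $\beta(y)^*$, projecting $\alpha$ and $\gamma$ accordingly. Neither operation changes $\ip{\alpha(x)}{\beta(y)\gamma(z)}$. The spaces are now separable. Each of the families $\{\alpha(x)\}$ and $\{\beta(y)\gamma(z)\}$ is total in $\CK_1$, and each of $\{\gamma(z)\}$ and $\{\beta(y)^*\alpha(x)\}$ is total in $\CK_2$.

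Tested against these total families, $\alpha$, $\beta$ and $\gamma$ give restrictions of $C_0$ functions, by Step 1. Being bounded, they therefore extend to bounded functions on $\R$ whose matrix coefficients all lie in $C_0(\R)$. The resulting symbol is separately continuous. It satisfies (\ref{dd}) on $\Sigma_1\times\Sigma_2\times\Sigma_3$, and hence everywhere, on extending one variable at a time. Uniqueness is clear from (\ref{dd}).

Steps 2 and 3 with the middle factor omitted, and the first bound in (\ref{blocks}), show that $f^{[1]}$ is a symbol.\epf

\begin{Lemma}[Taylor's Formula]\label{Taylor}
Let $f\in\CO$, let $S$ be self-adjoint, and let $S'=S+V$ with $V$ bounded and self-adjoint. Then, on $\dom S$,
\[
f(S')-f(S)=f^{[1]}(S,S')[V]=f^{[1]}(S,S)[V]+f^{[2]}(S,S',S)[V,V].
\]
\end{Lemma}
\pf Since $f$ is Lipschitz, $f(S)$, $f(S')$ and their adjoints are defined on $\dom S$. Let $q_n$ be the indicator function of $[-n,n]$, and put $Q_n=q_n(S)$ and $Q_n'=q_n(S')$. Multiply the identity $(y-x)f^{[1]}(x,y)=f(y)-f(x)$ by $q_n(x)q_n(y)$. This gives an identity between symbols, and evaluating it at $(S,S')[I]$ gives
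\[
f^{[1]}(S,S')[Q_nVQ'_n]=Q_nQ'_nf(S')-f(S)Q_nQ'_n.
\]
Take matrix elements between vectors of $\dom S$ and let $n\to\infty$. This proves the first equality.

Similarly, multiply (\ref{dd}) by $q_n(y)q_n(z)$ and evaluate at $(S,S',S)[V,I]$:
\[
f^{[2]}(S,S',S)[V,Q'_nVQ_n]=f^{[1]}(S,S')[V]\,Q'_nQ_n-f^{[1]}(S,S)[VQ'_nQ_n].
\]
The strong limit of this identity is the second equality.\epf

For $f(x)=e^{ipx}$ we have
\begin{equation}\label{exp}
\begin{aligned}
f^{[1]}(x,y)&=ip\int_0^1e^{ip(1-u)x}e^{ipuy}\,du,\\
f^{[2]}(x,y,z)&=(ip)^2\int_0^1\!\!\int_0^1u\,e^{ip(1-u)x}e^{ipu(1-v)y}e^{ipuvz}\,du\,dv.
\end{aligned}
\end{equation}
These are factorisations through $L^2$ spaces, and so are their integrals against $\hat f(p)\,dp$ for $f\in C^{2+}(\R)$. The corresponding operators are obtained by substituting under the integral signs. This identifies (\ref{coef}) with the integrands in \cite{Vin3}.

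\section{Quantum Ito Formula}\label{QIF}

By Corollary \ref{esa}, Theorem \ref{A} is a special case of the next result. It assumes nothing about $M$ beyond symmetry.

\begin{Thm}\label{main}
Let $M$ be a symmetric quantum semimartingale and let $T$ be a measurable family of self-adjoint operators $T_t$ in $\FH_t$. The following are equivalent.

{\rm(i)} $T$ is a self-adjoint realisation of $M$.

{\rm(ii)} Formulae {\rm(\ref{Ito})} and {\rm(\ref{coef})} hold, with $T$ in place of $\ol M$, for all $f\in\CO$.

{\rm(iii)} They hold for $f(x)=e^{ipx}$ for all real $p$.
\end{Thm}
\pf Put $B_s=T_s+E_s$. For $f\in\CO$ fix factorisations $f^{[1]}=\ip ab$ and $f^{[2]}=\ip\alpha{\beta\gamma}$ as in Proposition \ref{fact}. By Lemma \ref{Taylor}, $E_f$ extends to the bounded operator $f^{[1]}(T,B)[E]$. The four integrands are thus products of measurable operator functions. Up to constants their norms are at most $\nm{E_s}$, $\nm{F_s}$, $\nm{F_s}$ and $\nm{H_s}+\nm{F_s}^2$, so they form an integrable quadruple. Let $L^f_t$ be the operator (\ref{L}) of this quadruple.

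(i) $\Rightarrow$ (ii). Define self-adjoint operators in $\FH$ by
\[
Z_t=\Gamma_1(B)+L_t.
\]
By (\ref{dec}) and (\ref{real}), relative to $\FH=\FH_t\oplus\FH_t^\perp$,
\begin{equation}\label{Z}
Z_t=T_t\oplus\int^\oplus_{(t,1]}B_s\,ds.
\end{equation}
Let $\Delta_t$ be the bounded extension of $f(Z_t)-f(Z_0)$. We shall prove that $\Delta_t=L^f_t$. Fix $\phi,\psi\in\FH$ and put $\delta(t)=\ip\phi{\Delta_t\psi}$.

{\it Step 1: increments.} Let $t<u$ and $V=L_u-L_t$. Define $C=(P_u-P_t)C$ by $D_sC\chi=F_s^*P_s\chi$ for $t<s\le u$. Then
\begin{equation}\label{V}
V=C+C^*+N,\qquad\nm C^2\le\int_t^u\nm{F_s}^2ds,\qquad\nm N\le\int_t^u\nm{H_s}\,ds.
\end{equation}
By Lemma \ref{Taylor}, $\delta(u)-\delta(t)=I_1+I_2$, where
\[
I_1=\ip\zeta{V\xi},\qquad I_2=\ip{V\theta}{\beta(Z_u)V\eta}.
\]
Here $\zeta=a(Z_t)\phi$, $\xi=b(Z_t)\psi$, $\theta=\alpha(Z_t)\phi$ and $\eta=\gamma(Z_t)\psi$. These four vectors of $\FH\otimes\ell^2$ do not depend on $u$. By (\ref{Z}), $D_s\zeta=a(B_s)D_s\phi$ and $D_s\xi=b(B_s)D_s\psi$ for almost all $s>t$. Therefore
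\begin{equation}\label{I1}
I_1=\int_t^u\big(\ip\zeta{F_sb(B_s)D_s\psi}+\ip{F_sa(B_s)D_s\phi}\xi+\ip\zeta{H_sP_s\xi}\big)\,ds.
\end{equation}
Also $|I_2|$ is at most a constant times $\nm V^2$. Hence, with a constant independent of $t$ and $u$,
\[
|\delta(u)-\delta(t)|\le\mbox{const}\int_t^u\big(\nm{F_s}(\nm{D_s\phi}+\nm{D_s\psi})+\nm{F_s}^2+\nm{H_s}\big)\,ds.
\]
So $\delta$ is absolutely continuous.

{\it Step 2: the first order term.} Almost every $t<1$ is a Lebesgue point of all the integrable functions
\[
\nm{F_s}^2,\quad\nm{H_s},\quad F_sa(B_s)D_s\phi,\quad F_sb(B_s)D_s\psi,\quad H_sP_s\chi,\quad F_s\beta(B_s)F_s^*P_s\chi,
\]
where $\chi$ runs through a countable dense subset of $\FH\otimes\ell^2$. The first two functions dominate the last two, so such a $t$ is a Lebesgue point of the last two for {\it every} $\chi$. Fix such a $t$ and let $h=u-t\downarrow0$. Since $P_t\zeta=a(T_t)P_t\phi$ and $P_t\xi=b(T_t)P_t\psi$, formula (\ref{I1}) gives
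\[
h^{-1}I_1\to\ip{P_t\phi}{F_f(t)D_t\psi}+\ip{D_t\phi}{G_f(t)P_t\psi}+\ip{P_t\phi}{f^{[1]}(T_t,T_t)[H_t]P_t\psi}.
\]

{\it Step 3: the second order term.} By (\ref{V}), $\nm C=O(\sqrt h)$ and $\nm N=O(h)$. For fixed $\chi$,
\[
\nm{C^*\chi}\le\nm C\,\nm{(P_u-P_t)\chi}=o(\sqrt h).
\]
Thus $I_2=\ip{C\theta}{\beta(Z_u)C\eta}+o(h)$. Next we claim that
\[
h^{-1}\ip{C\theta}{(\beta(Z_u)-\beta(Z_t))C\eta}\to0.
\]
As forms in $(\theta,\eta)$ these expressions are uniformly bounded. We may therefore suppose that $\theta$ and $\eta$ have finitely many non-zero $\ell^2$ coordinates. Only finitely many entries $\beta_{ij}$ then occur. Each lies in $C_0(\R)$ and $\nm V\to0$, so $\nm{\beta_{ij}(Z_u)-\beta_{ij}(Z_t)}\to0$ \cite[Theorem VIII.20]{RS}. This proves the claim.

Finally, by (\ref{Z}) and the choice of $t$,
\begin{align*}
h^{-1}\ip{C\theta}{\beta(Z_t)C\eta}&=h^{-1}\int_t^u\ip\theta{F_s\beta(B_s)F_s^*P_s\eta}\,ds\\
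&\to\ip{P_t\phi}{f^{[2]}(T_t,B_t,T_t)[F_t,F_t^*]P_t\psi}.
\end{align*}

{\it Step 4: conclusion.} Steps 2 and 3 identify $\delta'$ almost everywhere with the integrand of $\ip\phi{L_t^f\psi}$. Since $\delta(0)=0$, Step 1 gives $\Delta_t=L^f_t$. Restrict this identity to $\dom T_t$, which contains $\CE_t$:
\[
f(T_t)=f(0)\pi_0+\Gamma_t(f(B))+L^f_t=f(0)\pi_0+\Gamma_t(f(T)+E_f)+L^f_t.
\]
Lemma \ref{vac} now yields (ii).

(ii) $\Rightarrow$ (iii) is immediate.

(iii) $\Rightarrow$ (i). For $f(x)=e^{ipx}$, Lemma \ref{vac} gives
\[
e^{ipT_t}=\pi_0+\Gamma_t(e^{ipB})+L^f_t=e^{ip\Gamma_t(B)}+L_t^f.
\]
By (\ref{exp}) and dominated convergence, $(ip)^{-1}L^f_t\to L_t$ weakly as $p\to0$. Differentiating at $p=0$ gives
\[
\ip{T_t\phi}\psi=\ip\phi{(\Gamma_t(B)+L_t)\psi},\qquad\phi\in\dom T_t,\quad\psi\in\dom\Gamma_t(B).
\]
Both operators are self-adjoint, so they are equal.\epf

Essential self-adjointness survives the addition of a regular self-adjoint process. So Theorem \ref{A} contains the perturbation theorem of \cite[\S15]{Vin3}, whose proof is written out there only for $E=0$. It also applies to the classical martingales of \cite[\S13]{Vin3}. For these $F$ commutes with $\ol M$, and for $f\in C^{2+}(\R)$ formula (\ref{coef}) reduces to $F_f=G_f=f'(\ol M)F$ and $H_f=\frac12f''(\ol M)F^2$. A single hypothesis thus covers the regular, analytic and classical cases, as requested in \cite[\S16]{Vin3}.

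\section{Necessity of the Matrix Inequalities}\label{NEC}

Let $\xi$ be the value at time $1$ of Brownian motion stopped on leaving $(-1,1)$. It is bounded, has mean zero and has positive variance. For Hermitian matrices $X,Y$ put
\[
\delta_1(X,Y)=f(X+Y)-f(X),\qquad\delta_2(X,Y)=\mathbb E\,f(X+\xi Y)-f(X).
\]

\begin{Lemma}\label{test}
Let $\nu\in\{1,2\}$. Let $f$ be Borel, and continuous if $\nu=2$. Let $(X_n,Y_n)$, $n\ge1$, be pairs of Hermitian matrices with $\sum\nm{Y_n}^\nu<\infty$. There is an essentially self-adjoint $M=\int(F\,dW+H\,ds)$, with $F=F^*$, such that $f(\ol M)$ can be a quantum semimartingale only if
\[
\sum_n\nm{\delta_\nu(X_n,Y_n)}<\infty.
\]
If $\sup\nm{X_n}<\infty$ then $M$ is regular.
\end{Lemma}
\pf Let the pairs act on mutually orthogonal subspaces $\Fh_n$ of the first chaos of $\FH_{1/4}$, and extend them by zero. Put $\lambda_n=1+\nm{X_n}$, $J_0=(\frac14,\frac12]$, $t_n=1-2^{-n}$ and $J_n=(t_n,t_{n+1}]$ for $n\ge1$. The non-zero integrands are
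\begin{align*}
F_s&=\sum_n\lambda_n^{-1}X_n\otimes R_s(J_0,\lambda_n)&&(s\in J_0),\\
H_s&=|J_n|^{-1}Y_n&&(s\in J_n,\ n\ge1,\ \nu=1),\\
F_s&=|J_n|^{-1/2}Y_n\otimes R_s(J_n,|J_n|^{1/2})&&(s\in J_n,\ n\ge1,\ \nu=2).
\end{align*}
The quadruple is integrable. Regard $\FH_{1/4}$ as an initial space. By (\ref{stop}), $\ol M_t$ acts as a bounded self-adjoint operator on the finite particle vectors of each space $\Fh_n\otimes\FH((\frac14,1])$, and as zero on those of the orthogonal complement of all these spaces. These vectors lie in its domain by Proposition \ref{adj}. So the symmetric operator $\ol M_t$ extends, and hence equals, the self-adjoint direct sum of these bounded operators. The $n$th summand has norm at most $\nm{X_n}+\nm{Y_n}$, which proves the last assertion.

Let $\theta_n$ be a unit eigenvector of $\Phi(J_0,\lambda_n)$ with eigenvalue $\lambda_n$. On the reducing subspace $\Fh_n\otimes\theta_n\otimes\FH((\frac12,1])$ we have
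\[
\ol M_{t_n}=X_n,\qquad\ol M_{t_{n+1}}=X_n+Y_n\otimes\xi_n.
\]
Here $\xi_n=I$ if $\nu=1$. If $\nu=2$ then $\xi_n$ acts on $\FH(J_n)$ and has the law of $\xi$ in the vacuum state.

Suppose that $f(\ol M)$ is a quantum semimartingale with time integrand $H'$. Put $C_n=\int_{J_n}H'_s\,ds$. Taking $g,h$ supported in $[0,t_n]$ in (\ref{HP}) gives
\[
P_{t_n}\big(f(\ol M_{t_{n+1}})-f(\ol M_{t_n})\big)=P_{t_n}C_n\quad\mbox{on }\CE_{t_n}.
\]
For $v\in\Fh_n$ the vector $v\otimes\theta_n\otimes\Omega$ lies in the domains of $f(\ol M_{t_n})^*$ and $f(\ol M_{t_{n+1}})^*$. Pairing with it, we obtain
\[
\big(\delta_\nu(X_n,Y_n)^*v\big)\otimes\theta_n\otimes\Omega=P_{t_n}C_n^*(v\otimes\theta_n\otimes\Omega).
\]
Hence $\sum_n\nm{\delta_\nu(X_n,Y_n)}\le\sum_n\nm{C_n}\le\nm{H'}_1$.\epf

{\it Proof of Theorem \ref{B}.} We take first $\nu=1$ and then $\nu=2$. There are $c,\epsilon_0>0$ such that
\begin{equation}\label{small}
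\nm{\delta_\nu(X,Y)}\le c\nm Y^\nu\quad\mbox{whenever }\nm Y\le\epsilon_0.
\end{equation}
Otherwise, for each $r\ge1$ there is a pair with $0<\nm Y^\nu\le2^{-r}$ and $\nm{\delta_\nu(X,Y)}\ge2^r\nm Y^\nu$. List that pair $\lceil2^{-r}\nm Y^{-\nu}\rceil$ times. These copies contribute at most $2^{1-r}$ to $\sum\nm{Y_n}^\nu$ and at least $1$ to $\sum\nm{\delta_\nu(X_n,Y_n)}$, contradicting Lemma \ref{test}.

For $\nu=1$, subdividing $Y$ turns (\ref{small}) into (\ref{O1}). In particular $f$ is continuous, so the case $\nu=2$ is available. The mollified functions $f_\epsilon$ also satisfy (\ref{small}). Replace $Y$ by $\lambda Y$ and let $\lambda\to0$. Since $\mathbb E\,\xi=0$, the second differential satisfies
\begin{equation}\label{second}
\nm{D^2f_\epsilon(X)(Y,Y)}\le c'\nm Y^2,\qquad c'=2c/\mathbb E\,\xi^2,
\end{equation}
for all $X$ and $Y$. Integrating twice and letting $\epsilon\to0$ gives (\ref{O2}).\epf

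\begin{Cor}\label{C2}
There are a compactly supported $C^2$ function $f$ and a regular self-adjoint quantum semimartingale $M$, with $E=0$, such that $f(M)$ is not a quantum semimartingale.
\end{Cor}
\pf There is a $C^1$ function $g$ on $[-1,1]$ for which $X\mapsto g(X)$ is not Lipschitz, uniformly in the dimension, on Hermitian contractions; see \cite{AP}. Choose $f\in C^2$ of compact support with $f'=g$ on $[-1,1]$. Suppose that $f(M)$ is a quantum semimartingale for all $M$ of the stated kind.

The proof above, restricted to $\nm X\le2$, uses only regular processes. It gives (\ref{second}) for $\nm X\le1$ and $\epsilon\le1$. Now $D^2f_\epsilon(X)(Y,I)$ is the differential of $f_\epsilon'$ at $X$ in the direction $Y$. By polarisation its norm is at most $2c'\nm Y$. Integrating and letting $\epsilon\to0$ contradicts the choice of $g$.\epf

\section{Deficiency Indices}\label{DI}

The operator $i\,d/dx$ on the half-line, with boundary value zero, has exactly one non-zero deficiency index. Theorem \ref{C} therefore follows from the next result, in which $\infty\cdot0=0$.

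\begin{Thm}
Let $S$ be a closed densely defined symmetric operator in a separable infinite dimensional Hilbert space, with deficiency indices $(n_+,n_-)$. There is an adapted process $F$ of self-adjoint contractions such that $M_t=\int_0^tF\,dW$ has deficiency indices $(\infty\cdot n_+,\infty\cdot n_-)$ for every $t>0$.
\end{Thm}
\pf {\it Step 1: tridiagonal form.} Orthonormalise a countable graph-dense subset of $\dom S$. This gives a basis $u_1,u_2,\ldots$ whose span is a core. Choose $N_i>i$ with $\sum_{j>N_i}|\ip{u_j}{Su_i}|^2\le2^{-i}$. Delete the matrix entries $(j,i)$ and $(i,j)$ for $j>N_i$. This subtracts a self-adjoint Hilbert--Schmidt operator, so the indices are unchanged.

Put $d_0=0$, $d_1=1$ and $d_{k+1}=\max_{i\le d_k}N_i$. Let $\Fh_k$ be the span of the $u_i$ with $d_{k-1}<i\le d_k$. The new matrix is block tridiagonal. We may thus assume that $S$ is the closure of $\sum_{k\ge1}S_k$ on finitely supported vectors, where $S_k$ is Hermitian and is supported on $\Fh_k\oplus\Fh_{k+1}$. The tail $S^{(k)}=\sum_{l\ge k}S_l$ in $\bigoplus_{j\ge k}\Fh_j$ has the same indices, because $0\oplus S^{(k)}$ differs from $S$ by a bounded operator.

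{\it Step 2: the process.} For $k\ge0$ put
\[
J_k=(2^{-k-1},2^{-k}],\quad\FK_k=\FH(J_k),\quad\lambda_k=1+\nm{S_{k+1}},\quad\Phi_k=\Phi(J_k,\lambda_k).
\]
Choose unit vectors with $\Phi_k\theta_k=\lambda_k\theta_k$. Identify $\Fh_k$ with a subspace of $\FK_k$ orthogonal to the vacuum. In this proof tensor factors are written in order of increasing $k$, that is, backwards in time. For $k\ge1$ define $\iota_k:\bigoplus_{j\ge k}\Fh_j\to\FH_{2^{-k}}$ by
\[
\iota_kv=\theta_k\otimes\cdots\otimes\theta_{j-1}\otimes v\otimes\Omega,\qquad v\in\Fh_j.
\]
This is an isometry whose range is orthogonal to $\Omega$. Put
\[
C_k=\lambda_{k-1}^{-1}\iota_kS_k\iota_k^*,\qquad F_s=R_s(J_{k-1},\lambda_{k-1})\otimes C_k\quad(s\in J_{k-1}).
\]
Then $F$ is an adapted process of self-adjoint contractions.

Let $\CC_n=\FK_0\otimes\cdots\otimes\FK_n\otimes\Omega$. For $l>n$ the operator $C_l$ vanishes on $\CC_n$. So by (\ref{stop}),
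\begin{equation}\label{sum}
\ol M_1=\sum_{l\ge1}\Phi_{l-1}\otimes C_l
\end{equation}
on the exponential vectors in $\CC_n$. The sum there is finite and bounded, so (\ref{sum}) holds on all of $\CC_n$. The exponential vectors in $\bigcup_n\CC_n$ are total in $\CD$. By Proposition \ref{adj}, $\bigcup_n\CC_n$ is a core for $\ol M_1$.

{\it Step 3: decomposition.} Put $\CW_1=\FK_0$ and $\CW_k=\FK_0\otimes\cdots\otimes\FK_{k-2}\otimes\theta_{k-1}^\perp$ for $k\ge2$. Then
\begin{equation}\label{runs}
\FK_0\otimes\cdots\otimes\FK_{j-1}=\bigoplus_{k=1}^j\CW_k\otimes\theta_k\otimes\cdots\otimes\theta_{j-1}.
\end{equation}
The spaces $\CW_k\otimes\iota_k\Fh_j$, $k\le j$, are mutually orthogonal. For equal $j$ this follows from (\ref{runs}), and for different $j$ from $\Fh_j\perp\Omega$. Each is contained in $\CC_n$ if $j\le n$, and is orthogonal to $\CC_n$ otherwise. Let $\CM_k=\CW_k\otimes\operatorname{ran}\iota_k$.

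By (\ref{runs}) with $j=l$, the $l$th term of (\ref{sum}) is supported in $\CM_1\oplus\cdots\oplus\CM_l$. It therefore vanishes on $\CM_k$ for $k>l$, and on the orthogonal complement of all the $\CM_k$. For $k<l$ it acts on $\CM_k$ as $I\otimes S_l$, because $\Phi_{l-1}\theta_{l-1}=\lambda_{l-1}\theta_{l-1}$. On $\CM_l$ it acts as $\lambda_{l-1}^{-1}\Phi_{l-1}\otimes S_l$, and $\Phi_{l-1}$ leaves $\CW_l$ invariant.

The core $\bigcup_n\CC_n$ splits along these subspaces. Hence $\ol M_1$ is the direct sum of a zero operator and the closures of
\[
I_{\CW_k}\otimes S^{(k)}+(\lambda_{k-1}^{-1}\Phi_{k-1}-I)\otimes S_k,\qquad k\ge1.
\]
For each $k$ the second term is bounded and self-adjoint, and $\dim\CW_k=\infty$. So $M_1$ has the stated indices.

The same argument, with $\FK_0,\ldots,\FK_{m-1}$ omitted, applies at time $2^{-m}$. Corollary \ref{esa} (i) gives the result for all $t>0$. Ampliation does not change an index which is $0$ or $\infty$.\epf

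\section{Integrands of Limited Width}\label{BW}

We prove both parts of Theorem \ref{D} together. Put $\sigma=1$ in case (i) and $\sigma=\frac12$ in case (ii).

The gradient $(\nabla_s\psi)(\omega)=\psi(\omega\cup\{s\})$ satisfies $\nabla_se(g)=g(s)e(g)$ and $\int\nm{\nabla_s\psi}^2ds=\sum_nn\nm{\pi_n\psi}^2$. By Proposition \ref{adj} and continuity, (\ref{HP}) extends to Lindsay's formula \cite{Lin}
\begin{equation}\label{grad}
\begin{aligned}
\ip\phi{\ol M_1\psi}=\int_0^1\big(&\ip{\nabla_s\phi}{E_s\nabla_s\psi}+\ip\phi{F_s\nabla_s\psi}\\
&+\ip{\nabla_s\phi}{F_s^*\psi}+\ip\phi{H_s\psi}\big)\,ds
\end{aligned}
\end{equation}
for $\phi,\psi\in\CD$. By Corollary \ref{esa} only $M_1$ need be considered.

{\it Proof of sufficiency.} The time integral is bounded, so we may take $H=0$. Put $n_0=1$ and $n_{r+1}=n_r+w(n_r)+1$. Group the chaoses into the blocks $[0,n_0]$, $(n_0,n_1]$, $(n_1,n_2],\ldots$. By (\ref{grad}), $\ol M_1$ has width $w+1$, so it is block tridiagonal. The same formula gives
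\[
|\ip\phi{\ol M_1\psi}|\le\kappa n^\sigma\nm\phi\nm\psi
\]
when $\phi$ and $\psi$ have at most $n$ particles.

Suppose that $M_1^*\psi=\pm i\psi$ with $\psi\ne0$. Let $\psi_0,\psi_1,\ldots$ be the blocks of $\psi$ and put $\phi_r=\psi_0+\cdots+\psi_r$. Then
\[
\pm i\nm{\phi_r}^2=\ip{\ol M_1\phi_r}\psi=\ip{\ol M_1\phi_r}{\phi_r}+\ip{\ol M_1\psi_r}{\psi_{r+1}}.
\]
Taking imaginary parts gives $\nm{\phi_r}^2\le\kappa n_{r+1}^\sigma\nm{\psi_r}\nm{\psi_{r+1}}$. Since $\nm{\phi_r}\to\nm\psi>0$ and $\sum\nm{\psi_r}\nm{\psi_{r+1}}<\infty$, it follows that $\sum n_r^{-\sigma}<\infty$. But
\[
\sum_{n_r\le n<n_{r+1}}\frac1{n^\sigma w(n)}\le\frac{w(n_r)+1}{n_r^\sigma w(n_r)}\le\frac2{n_r^\sigma}.
\]
So if the series in the theorem diverges, both deficiency indices are zero.\epf

{\it Proof of necessity.} Suppose that $\sum n^{-\sigma}w(n)^{-1}<\infty$. We construct orthonormal vectors $\xi_0,\xi_1,\ldots$ in $\FH_{00}$ on which $\ol M_1$ acts as a Jacobi matrix with rapidly growing entries.

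{\it Step 1: the vectors.} Let $J_0=(\frac14,\frac12]$ and $J_j=(\frac12+\frac1{j+2},\frac12+\frac1{j+1}]$ for $j\ge1$. Say that an interval $J$ {\it holds $m$ particles} in a product vector if the factor in $\FH(J)$ is $(|J|^{-1/2}1_J)^{\otimes m}$.

Each $\xi_k$ is a unit product vector in which every $J_j$ holds a definite number of particles, and all but finitely many hold none. Its remaining factor $\chi_k\in\FH_{1/4}$, the {\it register}, lies in a single chaos of positive order. These chaoses are infinite dimensional, so the $\chi_k$ can be chosen mutually orthogonal.

The passage from $\xi_k$ to $\xi_{k+1}$ is called move $k$. It has a {\it driver} $Q_k$, which is one of the $J_j$. Only the factors earlier in time than $Q_k$ change, except that if $\sigma=\frac12$ the driver itself gains one particle.

The moves are grouped into stages $j=1,2,\ldots$. At the start of stage $j$ the intervals $J_0$ and $J_j$ hold $2^j$ particles each, the register has at least $2^j$, and $J_i$ is empty for $i>j$. Let $\xi_0$ be such a vector for $j=1$.

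Stage $j$ begins with $\lceil2^{j+2}/w(2^j)\rceil$ moves driven by $J_0$, each of which adds $w(2^j)$ particles to the register. The register and $J_0$ then have at least $6\cdot2^j$ particles between them. One more move, driven by $J_j$, redistributes these particles without changing their number. It puts $2^{j+1}$ in each of $J_0$ and $J_{j+1}$, and the rest in the register. Stage $j+1$ can now start.

{\it Step 2: the process.} Let $\eta_k$ and $\eta_k'$ be the factors of $\xi_k$ and $\xi_{k+1}$ earlier than $Q_k$. Let $V_k$ be the ampliation of the rank one partial isometry taking $\eta_k$ to $\eta_k'$. It has width $w$: either it preserves the number of particles, or it adds $w(2^j)$ to at least $2^j$. Because the registers are orthogonal, the $V_k$ have mutually orthogonal initial spaces and mutually orthogonal ranges.

Let $m_k$ be the number of particles held by $Q_k$ in $\xi_k$, and put
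\[
\rho_k=m_k\quad(\sigma=1),\qquad\rho_k=\big((m_k+1)|Q_k|\big)^{1/2}\quad(\sigma=\tfrac12).
\]
Stage $j$ contributes at most
\[
2^{-\sigma j}\big(2\lceil2^{j+2}/w(2^j)\rceil+j+2\big)
\]
to $\sum\rho_k^{-1}$. By Cauchy's condensation test, $\sum\rho_k^{-1}<\infty$.

Put $d_0=\rho_0$, $d_k=\min(\rho_{k-1},\rho_k)$ and $c_k=(d_kd_{k+1})^{1/2}$. Then $\sum d_k^{-1}<\infty$ and $c_k\le\rho_k$. Hence
\[
U_s=\sum_{k:\,s\in Q_k}\frac{c_k}{\rho_k}V_k
\]
is an adapted process of contractions of width $w$. Let $M$ have the quadruple $(U+U^*,0,0,0)$ if $\sigma=1$, and $(0,U^*,U,0)$ if $\sigma=\frac12$.

Apply (\ref{grad}) with $\psi=\xi_k$. The register shows that only $V_k$ and $V_{k-1}^*$ contribute. The factor $\rho_k$ is precisely the matrix element of the number operator of $Q_k$ if $\sigma=1$, and of its creation operator if $\sigma=\frac12$. Therefore, with $c_{-1}=0$,
\[
\ol M_1\xi_k=c_k\xi_{k+1}+c_{k-1}\xi_{k-1}.
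\]

{\it Step 3: the adjoint is not symmetric.} Put $u_k=i^kd_k^{-1/2}$ and $u=\sum u_k\xi_k\in\FH$. Then $c_0u_1=id_0^{1/2}$, and $c_ku_{k+1}+c_{k-1}u_{k-1}=0$ for $k\ge1$. The number of particles in $\xi_k$ tends to infinity. So for $\phi\in\FH_{00}$ the following sum is finite:
\[
\ip{\ol M_1\phi}u=\sum_ku_k\ip\phi{\ol M_1\xi_k}=\ip\phi{id_0^{1/2}\xi_0}.
\]
Since $\FH_{00}$ is a core, $M_1^*u=id_0^{1/2}\xi_0$. Thus $\ip u{M_1^*u}=i$, and $M_1$ is not essentially self-adjoint.\epf

\section{Further Problems}\label{FP}

Theorem \ref{main} gives the Ito formula for every self-adjoint realisation, while Theorem \ref{C} shows that there may be none.

{\it Problem 1. Which symmetric quantum semimartingales have a self-adjoint realisation, and how are the realisations parametrised?}

The quantum Stratonovich formula of \cite[\S12]{Vin3} has not been treated here. Its Riemann sums involve the midpoints $\frac12(M_s+M_t)$, whose essential self-adjointness is a separate matter.

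{\it Problem 2. Does the Stratonovich formula hold for gauge-free processes all of whose midpoints are essentially self-adjoint?}

\end{document}
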